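# Curvature-corrected dyonic black holes at arbitrarily weak string coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider static dyons in four-dimensional string frame Gauss-Bonnet gravity with the linear or the S-duality symmetric dilaton function. Numerical continuation of horizon power series has indicated that extremal black holes are absent in the first case, and that electrically dominated ones disappear below a threshold coupling in the second. The threshold was proposed as a classical trace of the black hole – string transition. We prove that asymptotically flat extremal solutions exist in both cases once the magnetic charge obeys $m^2\ge2\alpha$, where $\alpha$ is the Gauss-Bonnet coupling. The asymptotic string coupling can take any value below an explicit bound. The proof uses neither an expansion in $\alpha$ nor numerical integration. The solutions are strictly self-repulsive. Their curvature invariants are bounded, but a mode omitted by the power series can make tidal forces diverge at the horizon. We also prove that black holes with analytic non-degenerate horizons exist at the same charges and string coupling at arbitrarily low temperatures.

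## I. Introduction

According to the correspondence principle [1], a black hole turns into a highly excited string when its horizon shrinks to the string scale. Extremal black holes are a convenient test of this picture, because their curvature-corrected entropy can be computed from the $AdS_2\times S^2$ throat alone. For the heterotic string with the Gauss-Bonnet term this was done by Sen [2]. Such a computation presupposes that the throat can be joined to flat infinity.

That question has been studied numerically. In the Einstein frame theory, Chen, Gal'tsov and Orlov [3] found that the continuation succeeds only in part of the parameter space. It often fails at a cusp, where the field equations cannot be solved for the second derivatives [4]. Numerical solutions with further four-derivative terms were given in [5]. Gal'tsov and Davydov [6] examined the inequivalent string frame theory. They found no extremal black holes for the linear dilaton function. For the S-duality symmetric function they found electrically dominated ones only above a minimal effective coupling $\tilde\alpha_{\min}$. They suggested that this bound signals the black hole – string transition at weak string coupling.

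The solutions of [6] start from a power series at the horizon. It is known from the theory of non-supersymmetric attractors [7] that a scalar generally approaches its horizon value with a non-integer exponent. In Gauss-Bonnet gravity such behavior was examined by formal expansions in [8]. Exponents shifted by curvature corrections are also known to produce tidal singularities at extremality [9]. Allowing this mode gives one more free parameter, but does not by itself show that any solution reaches infinity. We know of no published proof that one does at finite coupling.

Here we give such a proof for the model of [6]. Let $g>0$ and $m>0$ be the electric and magnetic charges, and let $1/S$ be the squared string coupling. Assume $m^2\ge2\alpha$. For the S-duality symmetric function assume also $g>m$, which is the electrically dominated sector. We show that *for every asymptotic value $S_\infty\ge13g/m$ the following holds.*

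1. *There is an asymptotically flat extremal black hole with an $AdS_2\times S^2$ throat, analytic everywhere outside the horizon.*
2. *Its mass and its dilaton, electric and magnetic charges obey $M^2+D^2<Q^2+P^2$.*
3. *There are asymptotically flat black holes with the same $g,m,S_\infty$, with analytic non-degenerate horizons and arbitrarily low temperature. Their entropy tends to that of the throat.*

The sign of the self-force in the second statement has been studied to first order in curvature corrections [10]. Here it is obtained exactly in $\alpha$. The proof is a shooting argument of Ważewski type [11], and its main ingredient is a set of bounds which exclude cusps.

## II. Reduced equations in the string frame

In units $G=1$ the action of [6] is

$$
\mathcal S=\frac1{16\pi}\int\Big[S\big(R+S^{-2}(\partial S)^2-F^2\big)+\alpha\,\psi(S)L_{GB}\Big]\sqrt{-g}\,d^4x,\qquad\alpha>0, \tag{1}
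$$

where $L_{GB}$ is the Gauss-Bonnet density. The dilaton function is either $\psi=S$ or $\psi=-\frac3\pi\ln(2S|\eta(iS)|^4)$. In the second case the product formula for $\eta$ gives

$$
\psi_S=1-\frac3{\pi S}-24\sum_{n\ge1}\frac n{e^{2\pi nS}-1}. \tag{2}
$$

Thus $\psi_S$ increases to $1$, and the symmetry $S\to1/S$ implies $\psi_S(1)=0$.

We shall use only that $\psi$ is analytic and that, for some $S_0>0$,

$$
\frac{g^2}{S_0^2}=m^2+4\alpha\psi_S(S_0),\qquad 0<\psi_S\le1,\ \ \psi_{SS}\ge0\ \ \text{for }S\ge S_0,\qquad m^2\ge2\alpha. \tag{3}
$$

Such an $S_0$ exists for all $g$ in the linear case, and for $g>m$ in the S-duality symmetric case. The results hold for any function satisfying (3).

Take the metric $ds^2=-N^2dt^2+dl^2+\rho^2d\Omega_2^2$, with radial electric and magnetic fields $g/(S\rho^2)$ and $m/\rho^2$. With dots denoting $d/dl$, the reduced Lagrangian at fixed charges is

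$$
L=\dot N\Big[\tfrac12(S\rho^2)^{\displaystyle\cdot}+2\alpha\dot\psi(1-\dot\rho^2)\Big]
+N\Big[\dot S\rho\dot\rho+\frac S2(1+\dot\rho^2)+\frac{\rho^2\dot S^2}{4S}-\frac{g^2/S+m^2S}{2\rho^2}\Big], \tag{4}
$$

and its energy must vanish. We introduce the dimensionless variables

$$
y=\dot\rho,\quad H=\frac{\rho\dot N}N,\quad Z=\frac{\rho\dot S}S,\quad X=\frac{g^2}{S^2\rho^2},\quad Y=\frac{m^2}{\rho^2},\quad\varepsilon=\frac{4\alpha\psi_S}{\rho^2},\quad\kappa=\frac{S\psi_{SS}}{\psi_S},
$$

and the abbreviations

$$
U=X+Y,\quad K=H+y+Z,\quad f=\varepsilon(1-y^2),\quad q=1+f,\quad p=1-\varepsilon yZ .
$$

Primes will denote $d/d\tau=\rho\,d/dl$, so that

$$
X'=-2(y+Z)X,\qquad Y'=-2yY,\qquad\varepsilon'=(\kappa Z-2y)\varepsilon .
$$

For $S\ge S_0$ the conditions (3) give

$$
0<\varepsilon\le2Y,\qquad\kappa\ge0. \tag{5}
$$

The momenta conjugate to $N,\rho,S$ are $S\rho W/2$, $NS\Pi$ and $N\rho(W+J)/2$, where

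$$
W=2y+qZ,\qquad\Pi=pH+y+Z,\qquad J=qH-fZ .
$$

The Euler-Lagrange equations are

$$
\begin{aligned}
W'+(y+Z)W&=1+y^2+2yZ+\tfrac12Z^2-U,\\
\Pi'+(H+Z)\Pi&=Hy+HZ+yZ+\tfrac12Z^2+U,\\
(W+J)'+(H+y)(W+J)&=1+y^2+2Hy-\tfrac12Z^2+X-Y+\kappa fHZ,
\end{aligned} \tag{6}
$$

and the constraint is

$$
U+2y\Pi-y^2+qHZ+\tfrac12Z^2=1. \tag{7}
$$

Eliminating $U$ from the first two equations, and subtracting the first from the third, we obtain

$$
W'=HW+Z\big[(1-f)y-fZ-2\varepsilon Hy^2\big], \tag{8}
$$

$$
(1-\Pi)'=-(1+K)(1-\Pi)+\varepsilon HZ(1-y)(1+2y), \tag{9}
$$

$$
J'=-KJ+2X+\kappa fHZ. \tag{10}
$$

These equations can be solved for $y',Z',H'$ wherever the Jacobian

$$
\Delta=\frac{\partial(W,\Pi,J)}{\partial(y,Z,H)}=4pq(1-\varepsilon Hy)-2p^2-q^2(1-\varepsilon HZ) \tag{11}
$$

is non-zero. They then define an analytic flow on the four-dimensional surface (7) in the space of $(\rho,S,y,Z,H)$. Cusps can occur only at $\Delta=0$.

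We need the solved equations at two kinds of points. At $Z=0$, Eqs. (8) and (9) give

$$
y'=Hy-\tfrac12qZ',\qquad H'=1-\Pi^2-Hy+\big(\tfrac12q-1+\varepsilon Hy\big)Z', \tag{12}
$$

and the constraint reads $U=1-y^2-2Hy=1-\Pi^2+H^2$. Substitution into (10) yields

$$
\tfrac12\Delta Z'=Y-X+\varepsilon\mathcal G,\qquad\mathcal G=(1-y^2)(1-y^2-4Hy)-2H^2y^2\qquad(Z=0). \tag{13}
$$

At $y=0$ the three equations become

$$
\begin{aligned}
2y'+qZ'&=qHZ-(1+\kappa)\varepsilon Z^2,\\
(1-\varepsilon HZ)y'+Z'+H'&=1-\Pi^2-\varepsilon HZ,\\
qH'-\varepsilon Z'&=2X-\Pi J+\kappa\varepsilon Z^2 .
\end{aligned}
$$

Eliminating $Z'$ and $H'$, and then $HZ$ by means of (7), we find

$$
\Delta y'=1+3\varepsilon-(2+5\varepsilon+\varepsilon^2)Y-\varepsilon(3+\varepsilon)X-\tfrac12\varepsilon(1+\varepsilon+2\kappa\varepsilon)Z^2\qquad(y=0). \tag{14}
$$

## III. Solutions leaving the throat

The fields $S=S_0$ and $\rho^2=\rho_0^2=g^2/S_0^2+m^2$ solve the equations whenever $H'=1-H^2$. For $H=1$ this is an equilibrium of the flow, the $AdS_2\times S^2$ throat. There

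$$
X_0=\tfrac12(1+\varepsilon_0),\quad Y_0=\tfrac12(1-\varepsilon_0),\quad J_0=2X_0,\quad\Delta_0=1+2\varepsilon_0-\varepsilon_0^2,\quad0<\varepsilon_0\le\tfrac12 .
$$

We linearize keeping $H(\tau)$ general, since $H=\coth\tau$ will be needed in Sec. V. Put $a=\delta\ln S$ and $\omega=2\delta\ln\rho+(1+\varepsilon_0)a$. Then $Z=a'$ and $W=\omega'$, and the constraint is $HW=\omega$. Using

$$
\delta J=(1+\varepsilon_0)(\delta\Pi-W/2)-\Delta_0Z/2+H\delta\varepsilon,
$$

we obtain from (8)–(10)

$$
W'=HW,\qquad\delta\Pi'=-2H\delta\Pi-\varepsilon_0HZ,\qquad a''+Ha'=\lambda(\lambda+1)a-\frac{4\varepsilon_0}{\Delta_0}\omega, \tag{15}
$$

where $\lambda$ is the positive root of

$$
\lambda(\lambda+1)=\frac{2(1+\varepsilon_0+\varepsilon_0\kappa_0)}{1+2\varepsilon_0-\varepsilon_0^2}. \tag{16}
$$

For $H=1$ the eigenvalues are $1,\lambda,-2,-1-\lambda$. The equilibrium is therefore hyperbolic, and the solutions which tend to it as $\tau\to-\infty$ fill a two-dimensional unstable manifold. The power series of [6] is the particular solution built on the mode $e^\tau$. For this mode (15) gives $4\delta\ln\rho=(\kappa_0-3-\varepsilon_0)a$, in agreement with the first coefficient found there.

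On the unstable subspace $Z=\lambda a-\gamma W$, with $\gamma=4\varepsilon_0/[\Delta_0(\lambda+2)]>0$. Hence $(W,Z)$ are coordinates on the local unstable manifold, and to linear order

$$
W'=W,\qquad Z'=\lambda Z-\gamma W. \tag{17}
$$

Consider the quadrant $W>0$, $Z>0$ near the origin. On its side $Z=0$ we have $Z'<0$. On its side $W=0$, Eq. (8) gives exactly

$$
W'=-\tfrac12(1+2f-f^2)Z^2-2\varepsilon HZy^2, \tag{18}
$$

which is negative. Solutions can thus leave the quadrant through its sides but cannot enter it.

Choose a small arc $\Gamma$ across the quadrant, parametrized by $\theta\in[0,1]$, with $Z=0$ at $\theta=0$ and $W=0$ at $\theta=1$. Each $\theta$ defines a solution passing through $\Gamma$ at $\tau=0$. It has $W>0$ and $Z>0$ for all $\tau<0$.

All these solutions have a degenerate horizon. The coordinate $x=\int_{-\infty}^lN\,dl$ is asymptotically proportional to $e^\tau$, and $N^2\sim x^2/\rho_0^2$. The ingoing form of the metric, $-N^2dv^2+2dv\,dx+\rho^2d\Omega_2^2$, extends continuously to $x=0$. The Riemann components in the static frame tend to their $AdS_2\times S^2$ values, so all polynomial invariants of the Riemann tensor are bounded.

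The horizon need not be smooth. By (16), $\lambda<1$ exactly when $\kappa_0<1-\varepsilon_0$. This includes the linear function, and the S-duality symmetric one at large $S_0$. The eigendirection of (17) with eigenvalue $1$ then lies outside the quadrant, so our solutions have $\rho-\rho_0\propto-x^\lambda$ at leading order. Tidal forces on an infalling observer grow like $d^2\rho/dx^2\propto x^{\lambda-2}$, as in [9].

## IV. Continuation to flat infinity

We call a solution of the family *admissible* as long as

$$
Z\ge0,\qquad W\ge0,\qquad Y\le\tfrac9{17}. \tag{19}
$$

On an admissible solution $S$ is non-decreasing. Hence (5) applies, and $\varepsilon\le18/17<1.06$.

**Absence of cusps.** We first show that an admissible solution obeys

$$
-\tfrac12<y<1,\qquad\Pi\le1,\qquad0<H\le1-y,\qquad Z\le1-y,\qquad\Delta\ge\tfrac1{20}. \tag{20}
$$

The inequalities $-\frac12<y<1$, $p>0$ and $J>\frac32X$ hold near the horizon. Follow the solution up to and including the first moment at which one of them might become an equality.

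On this interval $f\ge0$, and $qH=J+fZ$ gives $H>0$. The source in (9) is non-negative, so integration from $\tau=-\infty$ gives $\Pi\le1$, that is,

$$
pH+Z\le1-y. \tag{21}
$$

It follows that $Z\le1-y$ and $\varepsilon yZ\le\varepsilon/4$. Hence $p>0$, and then $y<1$. Since $(1-y)(1-p)\le Z$, Eq. (21) also gives $H\le1-y$. For $y\le0$ we have $p\ge1$, and so $H+Z\le1-y$.

Suppose that $J=\frac32X$. Then (10) gives

$$
\big(J-\tfrac32X\big)'\ge X\big[2-\tfrac32(H-y-Z)\big].
$$

For $y\ge0$ we have $H-y-Z\le1$. For $y\le0$ the condition $W\ge0$ gives $H-y-Z\le1-2(y+Z)\le1+(f-1)Z<1.1$. The derivative is thus positive, and the equality cannot be reached.

Suppose that $y=-\frac12$. Then $q<\frac95$, and $W\ge0$ gives $Z>\frac59$. Also $H+Z\le\frac32$, so that $HZ\le\frac9{16}$ and $H-Z\le\frac7{18}$. The constraint and $X\le\frac23J$ give

$$
Y\ge\tfrac34+Z-\tfrac12Z^2-H\big(Z-\tfrac13\big)-\varepsilon\big[\tfrac14HZ+\tfrac12(H-Z)\big].
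$$

With $H\le\frac32-Z$, the terms without $\varepsilon$ are at least $\frac54-\frac56Z+\frac12Z^2\ge\frac{65}{72}$. Therefore

$$
Y\ge\tfrac{65}{72}-1.06\big(\tfrac9{64}+\tfrac7{36}\big)>0.54>\tfrac9{17},
$$

contrary to (19). This proves all of (20) except the bound on $\Delta$.

For $y\le0$ we have $-yZ\le-y(1-y)\le1-y^2$, so $1\le p\le q<3$. Then (11) gives

$$
\Delta\ge4pq-2p^2-q^2=p^2+(q-p)(3p-q)\ge1 .
$$

For $y\ge0$ we use $0<p\le1$ and the identity $p(1-\varepsilon Hy)=1-\varepsilon y(\Pi-y)$ to obtain

$$
\Delta\ge1+2f-f^2-4q\varepsilon y(\Pi-y). \tag{22}
$$

The constraint gives $2y(\Pi-y)\le1-y^2-Y$, and (5) gives $\varepsilon Y\ge f^2/2$. Hence $\Delta\ge1-2f^2+f^3$, which exceeds $\frac1{20}$ for $f\le0.95$. If $f>0.95$, then $y<\frac13$. In that case (22) and $\Pi\le1$ give

$$
\Delta\ge1.996-4\cdot2.06\cdot1.06\cdot\tfrac29>\tfrac1{20}.
$$

By (20), $\ln\rho$ and $\ln S$ vary at most linearly in $\tau$, and $\Delta$ stays away from zero. A solution therefore continues as long as it is admissible.

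**The boundary of the admissible region.** An admissible solution never reaches $y=Z=0$. At such a point (13) would give

$$
\tfrac12\Delta\rho^2Z'=m^2+4\alpha\psi_S-g^2/S^2>0, \tag{23}
$$

because $S>S_0$. This is incompatible with $Z\ge0$ at earlier times.

If the solution reaches $W=0$, it follows that $Z>0$ there, and $W'<0$ by (18).

If it reaches $Y=\frac9{17}$ for the first time, then $y\le0$. Suppose $y=0$. The identity

$$
9(2+5\varepsilon+\varepsilon^2)-17(1+3\varepsilon)=(3\varepsilon-1)^2
$$

and (14) give $y'<0$. Then $Y$ has a strict local minimum, which is impossible at first arrival. Hence $y<0$, so $Y'>0$, and $W\ge0$ forces $Z>0$. Both of these faces are therefore crossed transversally, with $Z>0$.

If the solution reaches $Z=0$, then $y>0$ and $Z'\le0$. The function $\mathcal G$ decreases with $H$. With $\xi=1-y$ and $H\le\xi$ we get

$$
\mathcal G\ge\xi^2(12\xi-5\xi^2-6)>-\tfrac13,
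$$

the minimum over $[0,1]$ being attained at $\xi=(9-\sqrt{21})/10$. Now (13) and (5) give $X\ge Y-\varepsilon/3\ge Y/3$, that is,

$$
S\le\sqrt3\,g/m\qquad\text{whenever }Z=0. \tag{24}
$$

The solution may touch $Z=0$ without crossing it. At such a point $Z'=0$ and $Z''\ge0$. The quantities $X,Y,\varepsilon$ all have logarithmic derivative $-2y$ there. Differentiating (13) with the help of (12), we find

$$
\tfrac12\Delta Z''=\varepsilon\mathcal G'=-4\varepsilon y\big[(1-y^2+Hy)U-3H^2y^2\big].
$$

Since $1-y^2+Hy\ge H(1+2y)$, we conclude that

$$
U\le3y(1-y)\frac y{1+2y}\le\frac14\qquad\text{at a point of tangency}. \tag{25}
$$

**The outer region.** Suppose that an admissible solution has $y>0$ and $U<\frac13$ at some moment. Then $\varepsilon<\frac23$, and

$$
q+2\varepsilon y\xi=1+\varepsilon(1-y)(1+3y)\le1+\tfrac43\varepsilon<2 .
$$

As $Z\le\xi$, this implies $q\le2p$. Eq. (21) then gives

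$$
qHZ+\tfrac12Z^2\le2\xi Z-\tfrac32Z^2\le\tfrac23\xi^2,
$$

and the constraint gives $U\ge\xi^2/3$. In terms of $\zeta=\sqrt{3U}<1$ we have

$$
H,\,Z\le1-y\le\zeta,\qquad\zeta'\le-\zeta(1-\zeta). \tag{26}
$$

The conditions $y>0$ and $U<\frac13$ thus persist, and the solution can cease to be admissible only through $Z=0$. If it remains admissible, $\zeta$ decays exponentially, and $S/(1-\zeta)$ and $N/(1-\zeta)$ are non-increasing. Therefore $y\to1$, $\rho\to\infty$, and $N$ and $S$ have finite positive limits, with

$$
S_\infty\le S/(1-\sqrt{3U}). \tag{27}
$$

Near $y=1$, $H=Z=1/\rho=0$ the constraint gives $y=1-H-Z$ to first order. Eqs. (8) and (10) then show that each of $H,Z,1/\rho$ has derivative equal to minus itself, up to quadratic terms. Hence $\rho H$ and $\rho Z$ have finite limits, and the solution is asymptotically flat. The same equations show that asymptotically flat solutions form an open set, on which $S_\infty$ is continuous.

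Every solution which is admissible for all $\tau$ and has bounded $S$ enters this outer region. Indeed, suppose that $\rho$ were bounded. The limit set of the solution would be compact and invariant, with $S$ equal to a constant larger than $S_0$, and so with $Z\equiv0$. At a point of this set where $\rho$ is largest we would have $y=0$, contradicting (23). So $\rho$ is unbounded, and at some moment $y>0$ and $U<\frac13$.

**Shooting.** Let $\mathcal A$ be the set of $\theta$ for which admissibility is lost because $Z$ becomes negative. Let $\mathcal B$ be the set for which it is lost at $W=0$ or $Y=\frac9{17}$. These sets are disjoint, with $0\in\mathcal A$ and $1\in\mathcal B$. All other solutions are admissible forever.

The set $\mathcal A$ is open in $[0,1]$, since its solutions have $W>0$ and $Y<\frac9{17}$ up to and slightly beyond their exit. A solution in $\mathcal B$ cannot touch $Z=0$ before its exit, because (25) would put it in the outer region. Its exit is transversal, so $\mathcal B$ is open as well.

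It follows that $\theta_*=\sup\mathcal A$ belongs to neither set. Take $\theta_n\in\mathcal A$ tending to $\theta_*$, with exit times $\tau_n$. If these times are unbounded, (24) and the monotonicity of $S$ give $S\le\sqrt3\,g/m$ along the whole solution $\theta_*$. If they are bounded, the solution $\theta_*$ touches $Z=0$, and (24), (25) and (27) apply at that point. In both cases it is asymptotically flat, with

$$
S_\infty(\theta_*)\le\frac{\sqrt3}{1-\sqrt3/2}\,\frac gm=(6+4\sqrt3)\frac gm<13\,\frac gm. \tag{28}
$$

Call $\theta$ *flat* if its solution is admissible forever and has bounded $S$. The flat values form an open subset of $[\theta_*,1]$. Indeed, solutions near a flat one reach the outer region without meeting $W=0$ or $Y=\frac9{17}$, and they do not belong to $\mathcal A$.

Let $[\theta_*,\theta_1)$ be the maximal interval of flat values. The endpoint $\theta_1$ is not flat, is not in $\mathcal A$, and is not in the open set $\mathcal B$. Its solution is therefore admissible forever and has $S\to\infty$. Since $S_\infty(\theta)\ge S(\tau;\theta)$ for every fixed $\tau$, we get $S_\infty(\theta)\to\infty$ as $\theta\to\theta_1$. By continuity and (28), $S_\infty$ takes every value $\ge13g/m$. This proves the first statement of the Introduction.

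**The charges.** As in [6], we use the Einstein frame radius $\hat r=\sqrt S\rho$ and put

$$
SN^2\propto1-\frac{2M}{\hat r}+\dots,\quad S=S_\infty\Big(1+\frac{2D}{\hat r}+\dots\Big),\quad Q=\frac g{\sqrt{S_\infty}},\quad P=m\sqrt{S_\infty}.
$$

Then $\hat r(H+Z/2)\to M$, $\hat rZ/2\to-D$ and $\hat r^2U\to Q^2+P^2$. The constraint can be written as

$$
2y(1-\Pi)=U+qHZ+\tfrac12Z^2-(1-y)^2 .
$$

Since $1-y=H+Z+O(\rho^{-2})$, it gives

$$
Q^2+P^2-M^2-D^2=\lim_{\tau\to\infty}2\hat r^2(1-\Pi). \tag{29}
$$

By (9), the quantity $(1-\Pi)\exp\int_0^\tau(1+K)\,d\tau$ is positive and non-decreasing. The exponential is asymptotic to a positive multiple of $\rho^2$, because $1+K-2y=O(1/\rho)$. The limit (29) is therefore strictly positive, which proves the second statement.

## V. Near-extremal solutions

We now construct solutions in which $N$ has a simple zero at $l=0$. In (4) the coefficient of $N$ is even in $(\dot\rho,\dot S)$, and that of $\dot N$ is odd. Hence $h=\dot N/N$ enters the equations only through $h\dot\rho$ and $h\dot S$. Near the throat values, $\ddot N/N$, $\ddot\rho$ and $\ddot S$ are analytic functions of these two products and of $\rho,S,\dot\rho,\dot S$. For

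$$
V=(\rho,\,S,\,lh,\,\dot\rho/l,\,\dot S/l)
$$

the Euler-Lagrange equations thus take the form $l\dot V=\Phi(l,V)$, with $\Phi$ analytic and even in $l$.

At $l=0$ and $V=(\rho_0,S_0,1,0,0)$, the Jacobian of $\Phi$ is block triangular. The first three components contribute the eigenvalues $0,0,-1$. The first equation of (6) linearizes to $\omega''=\omega$. By (15), $a''$ equals $-Ha'$ plus terms in $a$, $\omega$ and $H\omega'$. The last two components therefore contribute $-1$ and $-2$.

By the implicit function theorem, $\Phi(0,V_h)=0$ can be solved for any horizon values $(\rho_h,S_h)$ near $(\rho_0,S_0)$, with $lh=1$. We apply the Briot-Bouquet theorem [12]. If $\Phi(0,V_h)=0$ and $\partial_V\Phi$ has no positive integer eigenvalue, there is a unique analytic solution with $V(0)=V_h$, and it depends analytically on parameters.

By uniqueness $\rho$ and $S$ are even in $l$ and $N$ is odd, so $l=0$ is an analytic non-degenerate horizon. We normalize $\dot N(0)=1$. The conserved energy of (4) is $N$ times a bounded function. It therefore vanishes, and the constraint holds.

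At a fixed $l>0$ these solutions form a two-dimensional surface $\Sigma$ in phase space. It contains a point of the exact solution $\rho=\rho_0$, $S=S_0$, $H=\coth\tau$, which lies on the stable manifold of the throat.

The intersection is transversal. Tangent vectors of $\Sigma$ correspond to solutions of (15) with $H=\coth\tau$ that are regular at $\tau=0$. These have $\omega=\omega_h\cosh\tau$. If $\omega_h=0$, they have $a=a_hP_\lambda(\cosh\tau)$, where $P_\lambda$ is the Legendre function. Every non-zero such solution grows, whereas tangent vectors of the stable manifold decay.

We can now use the inclination lemma [13]. It states that if a disk of the unstable dimension meets the stable manifold of a hyperbolic equilibrium transversally, its forward images contain disks converging to the local unstable manifold.

Given a prescribed value $S_\infty\ge13g/m$, choose $\theta_2<\theta_1$ such that this value lies strictly between $S_\infty(\theta_*)$ and $S_\infty(\theta_2)$. The forward images of arbitrarily small pieces of $\Sigma$ contain arcs converging to the part $[\theta_*,\theta_2]$ of $\Gamma$. By openness these arcs eventually consist of asymptotically flat solutions. By continuity each of them then contains a solution with the prescribed $S_\infty$.

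Along this sequence $(\rho_h,S_h)\to(\rho_0,S_0)$. The time spent near the equilibrium, where $H>\frac12$, tends to infinity. The remaining contributions to $\int H\,d\tau$ stay bounded. Thus $N_\infty\to\infty$, and the temperature $1/(2\pi N_\infty)$ tends to zero. The Wald entropy has the limit

$$
\pi\big[S_h\rho_h^2+4\alpha\psi(S_h)\big]\ \longrightarrow\ \pi\big[S_0\rho_0^2+4\alpha\psi(S_0)\big], \tag{30}
$$

which is the value given by the entropy function [2]. This proves the third statement.

## VI. Conclusions

To compare with [6], recall the parameters used there, $u^2=1+m^2S_0^2/g^2$ and $\tilde\alpha=\alpha\psi(S_0)$. By (3), the condition $m^2\ge2\alpha$ is equivalent to

$$
\psi_S(S_0)\ge\frac{2-u^2}{2(u^2-1)},\qquad\text{while}\qquad\frac{\tilde\alpha}{g^2}=\frac{(2-u^2)\,\psi(S_0)}{4S_0^2\,\psi_S(S_0)}.
$$

For every $u$ with $2/\sqrt3<u<\sqrt2$, the condition holds at all large $S_0$, where $\tilde\alpha/g^2\to0$. This range includes both values studied in detail in [6], $u=1.25$ and $u=1.39$. For these $u$, extremal black holes exist at arbitrarily small $\tilde\alpha/g^2$.

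This does not contradict the numerical results of [6], which concern horizons given by power series. It does show that their threshold is not a boundary of existence of black holes. Below it there are extremal solutions, and also smooth black holes of arbitrarily low temperature, however weak the asymptotic string coupling.

For the linear function, (30) equals $2\pi g\sqrt{m^2+4\alpha}$. Comparison with [2] identifies $m^2/\alpha$ with the product of the Kaluza-Klein and H-monopole numbers. Sen's throat thus has an asymptotically flat extension whenever this product is at least two.

We have not treated $m^2<2\alpha$, which includes the purely electric case, or the magnetically dominated sector of the S-duality symmetric model. Uniqueness and stability are also open, and the constants $2$ and $13$ are not claimed to be optimal. If the model (1) carries a classical trace of the black hole – string transition for electrically dominated dyons at weak coupling, it must be sought at $m^2<2\alpha$, where the throat radius is of the order of the string length.

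## References

[1] L. Susskind, hep-th/9309145; G. T. Horowitz and J. Polchinski, Phys. Rev. D **55**, 6189 (1997).

[2] A. Sen, *Entropy function for heterotic black holes*, hep-th/0508042.

[3] C.-M. Chen, D. V. Gal'tsov and D. G. Orlov, hep-th/0701004; arXiv:0809.1720.

[4] C.-M. Chen, D. V. Gal'tsov, N. Ohta and D. G. Orlov, arXiv:0910.3488; E. A. Davydov, arXiv:1012.2996.

[5] C. Herdeiro, E. Radu and K. Uzawa, arXiv:2103.00884.

[6] D. V. Gal'tsov and E. A. Davydov, Pis'ma Zh. Eksp. Teor. Fiz. **89**, 121 (2009), arXiv:0812.5103.

[7] K. Goldstein, N. Iizuka, R. P. Jena and S. P. Trivedi, hep-th/0507096.

[8] B. Chandrasekhar, S. Parvizi, A. Tavanfar and H. Yavartanoo, hep-th/0602022.

[9] G. T. Horowitz, M. Kolanowski, G. N. Remmen and J. E. Santos, arXiv:2303.07358; arXiv:2403.00051.

[10] Y. Kats, L. Motl and M. Padi, hep-th/0606100; S. Cremonini, C. R. T. Jones, J. T. Liu, B. McPeak and Y. Tang, arXiv:2110.10178; M. Etheredge and B. Heidenreich, arXiv:2211.09823.

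[11] P. Hartman, *Ordinary Differential Equations* (Wiley, 1964), Ch. X.

[12] K. Iwasaki, H. Kimura, S. Shimomura and M. Yoshida, *From Gauss to Painlevé* (Vieweg, 1991), Ch. 4.

[13] J. Palis and W. de Melo, *Geometric Theory of Dynamical Systems* (Springer, 1982), Ch. 2.
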